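\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\F{\mathbb{F}}
\def\E{\mathbb{E}\,}
\def\cR{\mathcal{R}}
\def\eps{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Saxl graphs of wreath products]{On the diameter of Saxl graphs of iterated wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Saxl graph of a permutation group of base size two joins two points when they form a base. Rizzoli and Thomas used iterated wreath products to construct primitive groups whose Saxl graphs have diameter greater than $2$, and asked whether the diameter is always at most $3$. We prove a uniform bound for groups built in this way. Let $X$ be primitive of degree $n$, with Saxl graph of valency at least $\delta n$ and point stabilizers of order at most $n^{1-\delta}$. Then the Saxl graph of every base-two group $X\wr Q_1\wr\cdots\wr Q_s$ with primitive $Q_i$ has diameter bounded in terms of $\delta$ alone. The question whether $3$ is always a bound remains open.
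\end{abstract}

\maketitle

\section{Introduction}

A base of a finite permutation group $G$ is a set of points with trivial pointwise stabilizer, and $G$ is called base-two if its smallest bases have two elements. Burness and Giudici \cite{BG} attach to a transitive base-two group its \textit{Saxl graph} $\Sigma(G)$, whose vertices are the points and whose edges are the bases of size two. This graph is connected when $G$ is primitive, and they conjectured that any two vertices then have a common neighbor.

Wreath products in product action have played a central part in the study of this conjecture. Suppose that $X$ has $r$ regular suborbits. A pair is a base for $X\wr S_r$ only if its coordinates use each of these suborbits exactly once, so the Saxl graph of $X\wr S_r$ may be very sparse even when that of $X$ is complete. Burness and Huang \cite[Section~5]{BH} used this group to show that the conjecture is equivalent to an apparently stronger one. Rizzoli and Thomas \cite{RT} have now disproved the conjecture, with infinite families of affine, product and twisted wreath type. Each of these three families is obtained from a single group by iterating wreath products. They ask whether $\diam\Sigma(G)\le 3$ for every primitive base-two group $G$ \cite[Question~1.4]{RT}. We know of no proof that this diameter is bounded at all.

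For their affine and product type families, the bound $3$ in \cite{RT} comes from an inheritance lemma: if every regular orbital of $X$, taken alone, joins any two points in three steps, then the same is true of a wreath product \cite[Lemma~2.4]{RT}. As is observed at the end of \cite[Section~5]{RT}, this cannot apply when the point stabilizers of $X$ are small. The individual orbital graphs may then have arbitrarily large diameter, and the issue is whether a tower of wreath products can pass this defect on to the Saxl graph. Our result is that it cannot, provided that $\Sigma(X)$ is dense.

For $\delta>0$, call a primitive base-two group $X$ of degree $n$ \textit{$\delta$-dense} if $\Sigma(X)$ has valency at least $\delta n$ and the point stabilizers have order at most $n^{1-\delta}$.

\begin{theorem}\label{th-main}
For every $\delta>0$ there is a constant $C(\delta)$ with the following property. Let $X$ be $\delta$-dense, let $Q_1,\ldots,Q_s$ be primitive groups of degree at least two, and let
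$$G=(\cdots((X\wr Q_1)\wr Q_2)\cdots)\wr Q_s,$$
with all wreath products in product action. If $G$ is base-two, then $\diam\Sigma(G)\le C(\delta)$.
\end{theorem}

The bound depends neither on the degree of $X$, nor on the height $s$, nor on the groups $Q_i$. The theorem is a partial answer to the question of Rizzoli and Thomas and does not settle it: our constant is far larger than $3$, and not every primitive group has the above form. It does apply to groups for which the common neighbor conjecture fails, including the twisted wreath family of \cite{RT} and the affine groups of Example~\ref{ex-tetra} below.

We proceed as follows. In Section~2 we express the problem through zero entries in products of orbital matrices, and define a property, saturation, which is inherited by all wreath products. In Section~3 we study measures satisfying a Brascamp--Lieb inequality and show that the inequality survives small perturbations. In Section~4 we use this to carry a well-distributed family of walks up the tower, for as long as no large symmetric or alternating group occurs. In Section~5 we show that the first large symmetric or alternating group produces saturation. Section~6 has the proof of the theorem and some examples.

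All groups and sets are finite, and logarithms are natural. We write $u_A$ for the uniform probability measure on a set $A$, and norms $\|f\|_p$ of functions on $A$ are taken with respect to $u_A$. The proof depends on the classification of finite simple groups through the results quoted in Lemmas~\ref{lem-fixed} and~\ref{lem-support}.

\section{Words in the regular orbitals}

In this section, $X$ is a transitive base-two group on a set $\Delta$ of size $n$. An orbital, that is, an orbit of $X$ on $\Delta^2$, is \textit{regular} if its members are bases. Let $\cR=\cR(X)$ be the set of regular orbitals and put $r=r(X)=|\cR|$. Each $a\in\cR$ is a directed graph of in-valency and out-valency $|X_\alpha|$, and its reverse $a^*$ is again in $\cR$. Thus $\Sigma(X)$ has valency $r|X_\alpha|$.

Let $P_a$ be the adjacency matrix of $a$ divided by $|X_\alpha|$, a doubly stochastic matrix. A word $w=w_1\cdots w_k$ in the alphabet $\cR$ \textit{joins} $\alpha$ to $\beta$ if the $(\alpha,\beta)$-entry of $P_{w_1}\cdots P_{w_k}$ is nonzero. This depends only on the orbital of $(\alpha,\beta)$, and it implies that $w^*=w_k^*\cdots w_1^*$ joins $\beta$ to $\alpha$. A word is \textit{full} if it joins every point to every point. A full word stays full when letters are added at either end.

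\subsection{Wreath products}
Let $Q\le S_m$ and let $X\wr Q$ act on $\Delta^m$. If $X$ is primitive and $Q$ is transitive, then $X\wr Q$ is primitive \cite[Lemma~2.7A]{DM}. A tuple $\rho\in\cR^m$ is \textit{distinguishing} if its stabilizer in $Q$ is trivial. Let $[\rho]$ be the set of pairs $(\xi,\zeta)$ of points of $\Delta^m$ whose tuple of coordinate orbitals lies in the $Q$-orbit of $\rho$. The following is standard (cf.\ \cite[Lemma~2.8]{BG} and \cite[Section~2]{RT}).

\begin{lemma}\label{lem-wreath}
The regular orbitals of $X\wr Q$ are the sets $[\rho]$ with $\rho$ distinguishing. If $\rho_1,\ldots,\rho_k$ are distinguishing and $\rho_1(i)\cdots\rho_k(i)$ joins $\xi_i$ to $\zeta_i$ for every $i$, then $[\rho_1]\cdots[\rho_k]$ joins $\xi$ to $\zeta$.
\end{lemma}

\begin{proof}
The orbitals of $X^m$ are the $m$-tuples of orbitals of $X$, and $Q$ permutes them. A pair has trivial stabilizer in $X\wr Q$ exactly when it has trivial stabilizer in $X^m$ and its tuple has trivial stabilizer in $Q$. For the second statement, follow the $m$ given walks simultaneously.
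\end{proof}

\begin{definition}
The group $X$ is $K$-\emph{saturated} if there are permutations $\pi_1,\ldots,\pi_K$ of $\cR$ such that $\pi_1(a)\cdots\pi_K(a)$ is full for every $a\in\cR$.
\end{definition}

A $K$-saturated group has $\diam\Sigma(X)\le K$. The first part of the next proposition is a variant of \cite[Lemma~2.4]{RT}, where $K=3$ and the permutations are trivial.

\begin{prop}\label{prop-saturated}
\textup{(i)} If $X$ is $K$-saturated and $X\wr Q$ is base-two, then $X\wr Q$ is $K$-saturated.

\textup{(ii)} If $X$ is primitive, then it is $2n$-saturated.
\end{prop}

\begin{proof}
(i) The maps $[\rho]\mapsto[\pi_j\circ\rho]$ are permutations of $\cR(X\wr Q)$, and they have the required property by Lemma~\ref{lem-wreath}.

(ii) Being joined by $aa^*$ is an invariant, reflexive and symmetric relation. It is not equality, since $|X_\alpha|\ge2$. By primitivity its graph is connected, so $(aa^*)^n$ is full.
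\end{proof}

\subsection{Elements with fixed points}
The next lemma will be needed in Section~5.

\begin{lemma}\label{lem-fixed}
There is an absolute constant $c_0$ such that, if $X$ is primitive, any point can be sent to any other by a product of at most $c_0\log n$ elements of $X$, each of which has a fixed point.
\end{lemma}

\begin{proof}
Let $1\ne h\in X_\alpha$, and let $\mathcal C$ be the set of conjugates of $h$ and $h^{-1}$. A minimal normal subgroup $N$ of $X$ is transitive, so $h$ does not centralize it. Since $|N|\le|X|<n^2$, it is enough to write each element of $N$ as a product of $O(\log|N|)$ elements of $\mathcal C$.

If $N$ is abelian, then $\{[v,h]:v\in N\}$ is a nontrivial subgroup contained in $\mathcal C^2$, and $N$ is the product of at most $\log_2|N|$ of its conjugates.

Otherwise $N=T_1\times\cdots\times T_e$, where the $T_i$ are nonabelian simple and conjugate in $X$. There are $v\in N$, an index $i$ and $v'\in T_i$ with $z=[[v,h],v']\ne1$. Then $z\in T_i\cap\mathcal C^4$. By a theorem of Liebeck and Shalev \cite{LSh}, each element of a nonabelian simple group $T$ is a product of $O(\log|T|)$ conjugates of any given nontrivial element. We apply this in each of the $e$ factors.
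\end{proof}

\section{Balanced measures}

In this section no groups appear. We set up a notion of near independence which is preserved without loss by direct products, and with little loss by small perturbations.

Put $\Phi(x)=x\log x-x+1$ for $x\ge0$. This function decreases from $1$ to $0$ on $[0,1]$, where it satisfies $\Phi(x)\ge1-2\sqrt x$. The relative entropy of probability measures is $D(\sigma\|\nu)=\int\Phi(d\sigma/d\nu)\,d\nu$, taken to be infinite unless $\sigma$ is absolutely continuous with respect to $\nu$. For a measure $\sigma$ on a product $A^J$, we denote its marginals by $\sigma_j$ for $j\in J$ and by $\sigma_I$ for $I\subseteq J$.

\begin{definition}
Let $p\ge1$. A probability measure $\nu$ on $A^J$ is $p$-\emph{balanced} if
\begin{equation}\label{eq-BL}
\int\prod_{j\in J}f_j(w_j)\,d\nu(w)\le\prod_{j\in J}\|f_j\|_p
\end{equation}
for all functions $f_j:A\to[0,\infty)$.
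\end{definition}

The uniform measure is $1$-balanced. A $p$-balanced measure is $q$-balanced for $q\ge p$, and its marginals $\nu_I$ are $p$-balanced. The properties in the next lemma are well known; see Ahlswede and G\'acs \cite{AG} for two coordinates, and Carlen and Cordero-Erausquin \cite{CC} for the duality in (i).

\begin{lemma}\label{lem-basic}
\textup{(i)} The measure $\nu$ is $p$-balanced if and only if
\begin{equation}\label{eq-entropy}
\sum_{j\in J}D(\sigma_j\|u_A)\le p\,D(\sigma\|\nu)
\end{equation}
for all probability measures $\sigma$ on $A^J$. In this case $\nu_j=u_A$ for all $j$.

\textup{(ii)} The product of $p$-balanced measures on $A^J$ and $B^J$ is $p$-balanced on $(A\times B)^J$.

\textup{(iii)} Let $\kappa$ be a Markov kernel from $A$ to $B$ which sends $u_A$ to $u_B$. If $\kappa$ is applied independently to each coordinate of a $p$-balanced measure on $A^J$, the result is $p$-balanced on $B^J$.
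\end{lemma}

\begin{proof}
We use the variational formula
$$\log\int f\,d\nu=\max_\sigma\Big(\int\log f\,d\sigma-D(\sigma\|\nu)\Big).$$
If (\ref{eq-entropy}) holds, then the logarithm of the left side of (\ref{eq-BL}) is at most
$$\sum_j\max_{\sigma_j}\Big(\int\log f_j\,d\sigma_j-\frac1pD(\sigma_j\|u_A)\Big)=\sum_j\log\|f_j\|_p.$$
Conversely, (\ref{eq-BL}) with $f_j=(d\sigma_j/du_A)^{1/p}$ and the same formula give (\ref{eq-entropy}). The choice $\sigma=\nu$ shows that $\nu_j=u_A$.

For (ii), apply (\ref{eq-BL}) in the second factor with the first factor held fixed, and then in the first factor. For (iii), apply (\ref{eq-BL}) to the functions $\kappa f_j$, and note that $\|\kappa f_j\|_p\le\|f_j\|_p$ by Jensen's inequality.
\end{proof}

\subsection{Stability}
\begin{prop}\label{prop-stable}
Let $\nu$ be $p$-balanced on $A^J$ and let $0<\eta<1$. Suppose that $\nu'$ is a probability measure with $(1-\eta)\nu'\le\nu$ and $\nu'_j=u_A$ for all $j$. Then $\nu'$ is $p/\Phi(\eta)$-balanced.
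\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{eq-Phi}
\Phi(\eta+(1-\eta)x)\ge\Phi(\eta)\Phi(x)\qquad(x\ge0).
\end{equation}
Put $y=x-1$ and $s=1-\eta$. By Taylor's formula,
$$\Phi(1+sy)=y^2\int_0^1\frac{\max(s-t,0)}{1-t}\cdot\frac{1-t}{1+ty}\,dt.$$
Both factors of the integrand are non-increasing in $t$, because $s\le1$ and $y\ge-1$. The integral of the first factor is $\Phi(\eta)$, and $y^2$ times the integral of the second is $\Phi(x)$. Hence (\ref{eq-Phi}) follows from Chebyshev's integral inequality.

Given a probability measure $\sigma$, consider the probability measure
$$\tilde\sigma=(1-\eta)\sigma+\big(\nu-(1-\eta)\nu'\big).$$
Its marginals are $(1-\eta)\sigma_j+\eta u_A$. Joint convexity of relative entropy gives $D(\tilde\sigma\|\nu)\le(1-\eta)D(\sigma\|\nu')$. By (\ref{eq-Phi}) and (\ref{eq-entropy}),
$$\Phi(\eta)\sum_jD(\sigma_j\|u_A)\le\sum_jD(\tilde\sigma_j\|u_A)\le p\,D(\tilde\sigma\|\nu)\le p\,D(\sigma\|\nu').$$
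The result follows from Lemma~\ref{lem-basic}(i).
\end{proof}

\subsection{Correction of the marginals}
Proposition~\ref{prop-stable} requires marginals which are exactly uniform, and we now show how to restore them after a perturbation. Let $k\ge2$. For a measure $\mu$ and a function $F$ on $A^k$, define functions on $A$ by
$$M_i^\mu F(a)=|A|\sum_{w:\,w_i=a}F(w)\mu(w)\qquad(1\le i\le k).$$
Let $\mathcal H$ be the space of $k$-tuples $h=(h_1,\ldots,h_k)$ of real functions on $A$ with mean zero, normed by $\max_j\|h_j\|_\infty$. To $h\in\mathcal H$ we associate the function $H(w)=\sum_jh_j(w_j)$. If $\nu$ is a probability measure with all $\nu_j$ uniform, we obtain an operator $S_\nu$ on $\mathcal H$,
$$(S_\nu h)_i=M_i^\nu H=h_i+\sum_{j\ne i}T_{ij}h_j,$$
where $T_{ij}g(a)$ is the conditional expectation of $g(w_j)$ given $w_i=a$. For the uniform measure on $A^k$ this operator is the identity.

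\begin{lemma}\label{lem-correct}
Suppose that all $\nu_j$ are uniform and that $S_\nu$ is invertible with $\|S_\nu^{-1}\|\le L$. Let $\mu$ be a measure on $A^k$ such that
$$\|M_i^\nu F-M_i^\mu F\|_\infty\le\eps\|F\|_\infty$$
for all $i$ and all $F$ which depend on at most one coordinate. If $4kL\eps<1$, then there is a function $H$ with $\|H\|_\infty\le4kL\eps$ such that each one-coordinate marginal of $(1+H)\mu$ is a multiple of $u_A$.
\end{lemma}

\begin{proof}
Put $\Lambda_i=M_i^\nu-M_i^\mu$, and let $\Pi$ subtract from a function on $A$ its mean. Since
$$M_i^\mu(1+H)=1+(S_\nu h)_i-\Lambda_i(1+H),$$
it suffices to find a fixed point of the affine map
$$h\longmapsto S_\nu^{-1}\big((\Pi\Lambda_i(1+H))_{i}\big)$$
on $\mathcal H$. Its linear part has norm at most $2kL\eps<1/2$, and its constant term has norm at most $2L\eps$. So it has a fixed point of norm at most $4L\eps$.
\end{proof}

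\begin{lemma}\label{lem-inverse}
Let $|A|\ge3$, and suppose that all two-coordinate marginals of $\nu$ are $(1+\frac1{2k})$-balanced. Then $S_\nu$ is invertible and $\|S_\nu^{-1}\|\le7k\log|A|$.
\end{lemma}

\begin{proof}
Let $T$ be one of the operators $T_{ij}$ and put $p=1+\frac1{2k}$. The conjugate exponent of $p$ is $2kp$, so (\ref{eq-BL}) gives $\|Tg\|_{2kp}\le\|g\|_p$. For $q\ge p$ we have $|Tg|^{q/p}\le T(|g|^{q/p})$, and therefore
\begin{equation}\label{eq-hyper}
\|Tg\|_{2kq}\le\|g\|_q.
\end{equation}
Now let $f$ and $g$ have mean zero. Apply (\ref{eq-BL}) to $1+xf$ and $1+xg$, and compare the terms in $x^2$ as $x\to0$. This gives
$\int f(w_i)g(w_j)\,d\nu\le\frac{p-1}2(\|f\|_2^2+\|g\|_2^2)$, whence
\begin{equation}\label{eq-gap}
\|Tg\|_2\le\tfrac1{2k}\|g\|_2.
\end{equation}

Let $d$ be the least integer with $(2k)^d\ge\log|A|$. Then $d\ge1$ and $k^d\le k\log|A|$. Note that $\|g\|_\infty\le3\|g\|_q$ when $q\ge\log|A|$. A product of $l$ of the operators $T_{ij}$ is a contraction in the supremum norm. If $l\ge d$, then on functions of mean zero it has norm at most $3(2k)^{d-l}$, as we see by using (\ref{eq-gap}) for the $l-d$ factors applied first and (\ref{eq-hyper}) for the others. Consequently
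$$\sum_{l\ge0}\|(S_\nu-I)^l\|\le\sum_{l<d}k^l+3k^d\sum_{l\ge d}2^{d-l}\le7k^d,$$
and the Neumann series gives the result.
\end{proof}

\section{Mixing groups}

In this section we put balanced measures on the words joining two given points. Let $t\ge2$ be an integer, and put
$$k=100t,\qquad p_0=1+\frac1{2k}.$$
Divide $\{1,\ldots,k\}$ into $100$ intervals of length $t$, and let $J_1,\ldots,J_{100}$ be the complements of these intervals. Any two indices lie in a common $J_l$.

\begin{definition}
A transitive base-two group $X$ is $(t,p)$-\emph{mixing} if for all points $\alpha,\beta$ there is a probability measure $\nu$ on $\cR^k$, supported on words which join $\alpha$ to $\beta$, such that the marginals $\nu_{J_1},\ldots,\nu_{J_{100}}$ are $p$-balanced.
\end{definition}

A mixing group has $\diam\Sigma(X)\le k$. For each set $I$ of indices, some $J_l$ contains at least $0.99|I|$ of its elements. If $p\le p_0$, then (\ref{eq-BL}) applied to indicator functions of points shows that
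\begin{equation}\label{eq-spread}
\nu(w_i=a_i\mbox{ for all }i\in I)\le r^{-0.98|I|}
\end{equation}
for every choice of letters $a_i\in\cR$.

\subsection{Dense groups are mixing}
Let $P=\frac1r\sum_{a\in\cR}P_a$ be the transition matrix of the random walk on $\Sigma(X)$. We bound its eigenvalues by comparing the trace of $P^2$ with their multiplicities, a method due to Sarnak and Xue \cite{SX}.

\begin{lemma}\label{lem-eigen}
Let $X$ be $\delta$-dense of degree $n\ge n_0(\delta)$. Then for all $t\ge2$ and all points $\alpha,\beta$,
$$|nP^t(\alpha,\beta)-1|\le2^{2-t}/\delta.$$
\end{lemma}

\begin{proof}
Let $d\ge\delta n$ be the valency of $\Sigma(X)$, so that $\mathrm{tr}\,P^2=n/d$. Suppose that $P$ has an eigenvalue $\lambda$ with $|\lambda|>1/2$ on the functions of mean zero. The corresponding eigenspace has dimension at most $4/\delta$. It is a faithful module for $X$, because a nontrivial normal subgroup of $X$ is transitive and so fixes only constant functions.

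By Jordan's theorem, $X$ has an abelian normal subgroup $V$ of index at most some $b=b(\delta)$. If $n>b$, then $V\ne1$, so $V$ is a regular elementary abelian group and $X_\alpha$ acts irreducibly on it. Since $|X_\alpha|\le b$, the dimension of $V$ is at most $b$. A nontrivial element of $X_\alpha$ thus fixes at most $n^{1-1/b}$ points, and $d\ge n-bn^{1-1/b}$. For large $n$ this contradicts $n/d\ge1+\lambda^2>5/4$.

So $P$ has norm at most $1/2$ on the functions of mean zero. The rows of the symmetric matrix $P$ have euclidean length $d^{-1/2}$, and it follows that $|P^t(\alpha,\beta)-1/n|\le2^{2-t}/d$.
\end{proof}

\begin{prop}\label{prop-start}
For each $\delta>0$ there is $t$ such that every $\delta$-dense group of degree at least $n_0(\delta)$ is $(t,1+\frac1{4k})$-mixing.
\end{prop}

\begin{proof}
Put $\eps=2^{2-t}/\delta$. Since $\eps$ decreases exponentially in $t$, we may choose $t$ such that $10k\eps<1$ and $1/\Phi(10k\eps)\le1+\frac1{4k}$. Given $\alpha$ and $\beta$, let
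$$\mu(w)=nr^{-k}(P_{w_1}\cdots P_{w_k})(\alpha,\beta).$$
This measure is supported on the words joining $\alpha$ to $\beta$. Summing over the letters in one of the $100$ intervals replaces the corresponding factors by $r^tP^t$. The remaining factors are doubly stochastic. So by Lemma~\ref{lem-eigen}, each $\mu_{J_l}$ lies between $1-\eps$ and $1+\eps$ times the uniform measure. The same is then true of the two-coordinate marginals of $\mu$.

We may therefore apply Lemma~\ref{lem-correct}, with the uniform measure on $\cR^k$ and $L=1$. Let $\nu'$ be the probability measure proportional to $(1+H)\mu$. It has the same support as $\mu$, and all $\nu'_j$ are uniform. Since
$$\frac{(1-4k\eps)(1-\eps)}{(1+4k\eps)(1+\eps)}\ge1-10k\eps,$$
the measure $(1-10k\eps)\nu'_{J_l}$ is bounded above by the uniform measure. Now Proposition~\ref{prop-stable} with $p=1$ completes the proof.
\end{proof}

\subsection{Small top groups}
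Call a primitive group $Q$ of degree $m\ge2$ \textit{large} for $X$ if it contains $A_m$ and $m>r(X)^{1/10}$, and \textit{small} for $X$ otherwise. We write $\supp g$ for the set of points moved by a permutation $g$.

\begin{lemma}\label{lem-support}
If $m$ is sufficiently large and $Q$ is a primitive group of degree $m$ not containing $A_m$, then
$$\sum_{1\ne g\in Q}2^{-|\supp g|}\le m^{-3}.$$
\end{lemma}

\begin{proof}
Every $g\ne1$ moves at least $2(\sqrt m-1)$ points \cite{LS}. This gives the result when $\log|Q|=O(m^{1/3}\log^2m)$.

By Mar\'oti's theorem \cite{M}, apart from four Mathieu groups, either $|Q|<m^{1+\log_2m}$, or $A_a^e\le Q\le S_a\wr S_e$ acts on the $e$-tuples of $f$-subsets of a set of size $a$, where $1\le f\le a/2$. In the latter case $ef\ge2$. If $ef\ge3$, then $a=O(m^{1/3})$ and $e\le\log_2m$, so the above estimate for $|Q|$ holds. It remains to consider $ef=2$, where $a$ has the order of magnitude of $\sqrt m$.

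If $f=2$, at most $a^j$ elements of $S_a$ move exactly $j$ of the $a$ points, and each of them moves at least $j(a-2)/2$ pairs. If $e=2$, at most $(2a)^j$ elements of $S_a\times S_a$ move exactly $j$ of the $2a$ points, and each of them moves at least $ja/2$ ordered pairs. The other $(a!)^2$ elements of $S_a\wr S_2$ fix at most $a$ ordered pairs. In both cases the sum is at most
$$\sum_{j\ge2}\big(2a\cdot2^{-(a-2)/2}\big)^j+(a!)^2\,2^{a-a^2},$$
which is exponentially small in $a$.
\end{proof}

\begin{prop}\label{prop-small}
For each $t$ there is $r_0$ with the following property. Let $X$ be $(t,p)$-mixing, with $p\le p_0$ and $r=r(X)\ge r_0$, and let $Q$ of degree $m$ be small for $X$. Then $r(X\wr Q)\ge r^{0.9m}$, and $X\wr Q$ is $(t,p/\Phi(r^{-1/6}))$-mixing.
\end{prop}

\begin{proof}
Let $A=\cR^m$, and let $B\subseteq A$ be the set of distinguishing tuples. Given $\xi,\zeta\in\Delta^m$, let $\nu$ be the product of the measures belonging to the $m$ pairs of coordinates of $\xi$ and $\zeta$. We view $\nu$ as the law of a sequence $(\rho_1,\ldots,\rho_k)\in A^k$. Its marginals $\nu_{J_l}$ are $p$-balanced by Lemma~\ref{lem-basic}(ii).

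Let $\gamma$ be the largest conditional probability of $\rho_j\notin B$ given a value of $\rho_i$, where $i\ne j$. We claim that
\begin{equation}\label{eq-gamma}
m\gamma\le r^{-1/5}.
\end{equation}
Given $\rho_i$, the $m$ entries of $\rho_j$ are independent, and by (\ref{eq-spread}) each takes any prescribed value with probability at most $r^{-1/2}$. If $m\le r^{1/10}$, we use the fact that a tuple outside $B$ has two equal entries. Thus $\gamma\le m^2r^{-1/2}$, which gives (\ref{eq-gamma}). If $m>r^{1/10}$, then $Q$ does not contain $A_m$. The conditional probability that $\rho_j$ is constant on a given set of size $l\ge2$ is at most $r^{-(l-1)/2}\le2^{-l}$. So $g\in Q$ fixes $\rho_j$ with conditional probability at most $2^{-|\supp g|}$, and Lemma~\ref{lem-support} gives $m\gamma\le m^{-2}\le r^{-1/5}$.

In particular $|B|\ge|A|/2$. Also $2|Q|\le r^{m/10}$: in the first case because $2\,m!\le m^m$, and in the second because $|Q|<4^m$ by the theorem of Praeger and Saxl \cite{PS}. Hence $r(X\wr Q)=|B|/|Q|\ge r^{0.9m}$.

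Now replace each $\rho_j$ which is not in $B$ by an independent uniform element of $B$. The resulting measure $\tilde\nu$ on $B^k$ has $p$-balanced marginals $\tilde\nu_{J_l}$, by Lemma~\ref{lem-basic}(iii). Let $\mu$ be the restriction of $\nu$ to $B^k$. Then $\mu\le\tilde\nu$, and for every $i$ and every $b\in B$,
$$(\tilde\nu-\mu)_i(b)\le\frac{(k-1)\gamma}{|A|}+\frac\gamma{|B|}\le\frac{k\gamma}{|B|}.$$
By Lemma~\ref{lem-inverse}, we may apply Lemma~\ref{lem-correct} to $\tilde\nu$ and $\mu$, with $\eps=k\gamma$ and $L=7km\log r$. Indeed (\ref{eq-gamma}) shows that
$$x:=4kL\eps\le28k^3r^{-1/5}\log r,$$
which is small when $r_0$ is large.

Let $\nu'$ be the probability measure proportional to $(1+H)\mu$. All $\nu'_j$ are uniform on $B$. Since $\mu$ has total mass at least $1-\eps$, we have $(1-2x-\eps)\nu'\le\tilde\nu$, and $2x+\eps\le r^{-1/6}$ for large $r_0$. By Proposition~\ref{prop-stable}, the marginals $\nu'_{J_l}$ are $p/\Phi(r^{-1/6})$-balanced.

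Finally, apply the map $\rho\mapsto[\rho]$ from $B$ to $\cR(X\wr Q)$ in each coordinate. All its fibers have size $|Q|$, so Lemma~\ref{lem-basic}(iii) applies. The support of $\nu'$ is contained in that of $\nu$, so by Lemma~\ref{lem-wreath} the image of $\nu'$ is supported on words joining $\xi$ to $\zeta$.
\end{proof}

\section{Large symmetric and alternating groups}

When $Q$ is large, distinguishing tuples may be rare and the perturbation argument is no longer available. In this section we show that the many permutations in $Q$ can be used instead. Throughout, $t$ is fixed and $X$ is a primitive base-two group of degree $n$ such that
\begin{equation}\label{eq-hyp}
X\mbox{ is }(t,p_0)\mbox{-mixing},\qquad\log n\le(\log r)^2,\qquad r=r(X)\ge r_1,
\end{equation}
where $r_1$ is sufficiently large in terms of $t$. Put $c_1=2k^{2k+2}$ and $c=1/(64c_1)$.

\begin{definition}
A subset $S\subseteq\cR$ is \emph{robust} if for all points $\alpha,\beta$ and every $F\subseteq S$ with $|F|\le c|S|$, some word of length $k$ with letters in $S\setminus F$ joins $\alpha$ to $\beta$.
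\end{definition}

\begin{lemma}\label{lem-robust}
If $r^{1/20}\le s\le r$, then at least half of the subsets of $\cR$ of size $s$ are robust.
\end{lemma}

\begin{proof}
Let $S$ be a uniform random subset of size $s$. Fix $\alpha$ and $\beta$, with measure $\nu$. Let $\tau(S)$ be the least size of a set $F\subseteq S$ which contains a letter of every word in $S^k$ joining $\alpha$ to $\beta$. We first show that $\E\tau(S)\ge2cs$. Below, $o(1)$ refers to $r\to\infty$ with $t$ fixed, and is uniform in the other data.

Let $\mathcal W$ be the set of words of length $k$ with distinct letters. By (\ref{eq-spread}), $\nu(\mathcal W)\ge1-k^2r^{-0.96}$. For $j\le2k$, a given set of $j$ letters lies in $S$ with probability $q_j=(1+o(1))(s/r)^j$. Give each word $w\in\mathcal W\cap S^k$ the weight $\nu(w)/q_k$. Let $Z$ be the total weight, and let $Z_a$ be the weight of the words containing the letter $a$. Then $\E Z=1-o(1)$.

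Let $e_j$ be the probability that two independent words with law $\nu$ lie in $\mathcal W$ and have exactly $j$ letters in common. Uniformity of the marginals gives $e_1\le k^2/r$, and (\ref{eq-spread}) gives $e_j\le k^{2j}r^{-0.98j}$ for $j\ge2$. Since $r^{0.02}\le s^{0.4}$, we obtain
$$(r/s)^je_j\le k^{2k}/s\qquad(1\le j\le k).$$
It follows that
$$\E Z^2=\sum_{j=0}^ke_j\frac{q_{2k-j}}{q_k^2}\le1+o(1),\qquad
\E\sum_aZ_a^2=\sum_{j=1}^kje_j\frac{q_{2k-j}}{q_k^2}\le\frac{c_1}s.$$
By the inequalities of Chebyshev and Markov, with probability at least $1/2$ we have both $Z\ge1/2$ and $\sum_aZ_a^2\le4c_1/s$. In that event, a set $F$ as in the definition of $\tau$ satisfies
$$\frac12\le\sum_{a\in F}Z_a\le\big(4c_1|F|/s\big)^{1/2},$$
so $\tau(S)\ge s/(16c_1)=4cs$. This proves that $\E\tau(S)\ge2cs$.

Exchanging one element of $S$ changes $\tau(S)$ by at most one. If the elements of $S$ are revealed one at a time, the martingale of conditional expectations of $\tau(S)$ therefore has differences at most one in absolute value. By Azuma's inequality, $\tau(S)\le cs$ has probability at most $\exp(-c^2s/2)$. The function $\tau$ depends only on the orbital of $(\alpha,\beta)$, and there are at most $n$ orbitals. By (\ref{eq-hyp}) we have $n\exp(-c^2s/2)\le1/2$, as required.
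\end{proof}

A robust set lets us choose words with disjoint sets of letters for a positive proportion of the coordinates of $\Delta^m$. The other coordinates are then forced to move along the unused letters. In the next proof we cancel this movement by using each word twice, once in each direction.

\begin{prop}\label{prop-large}
Assume \textup{(\ref{eq-hyp})}. If $Q$ is large for $X$ and $X\wr Q$ is base-two, then $X\wr Q$ is $K$-saturated for $K=8k\lceil2k/c\rceil$.
\end{prop}

\begin{proof}
Here $Q$ is $A_m$ or $S_m$, with $m>r^{1/10}$. The \textit{palette} of a regular orbital $O=[\rho]$ is the set of entries of $\rho$. It has size $m$ or $m-1$, since otherwise $\rho$ is fixed by a $3$-cycle or a double transposition. The symmetric group on $\cR$ acts on the distinguishing tuples and commutes with $Q$, so the number of regular orbitals with palette $S$ depends only on $|S|$. By Lemma~\ref{lem-robust}, at least half of the regular orbitals have a robust palette.

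Let $\ell$ be the largest odd integer not exceeding $c(m-1)/k$, and put $R=\lceil2k/c\rceil$. Since $r_1$ is large, (\ref{eq-hyp}) gives
$$c_0\log n\le\ell\le m-2,\qquad m\le R\ell.$$
Let $O=[\rho]$ have a robust palette $S$, and consider the word
$$\Omega(O)=(O^*)^k\,O^k\,(O^*)^k\,O^k.$$
We claim that $\Omega(O)$ joins any two points $\xi,\zeta\in\Delta^m$ which agree outside a set $I$ of $\ell$ coordinates. We may number the coordinates so that $I=\{1,\ldots,\ell\}$.

Choose $\beta_0,\ldots,\beta_\ell\in\Delta$ such that $(\beta_{i-1},\beta_i)$ lies in the orbital of $(\xi_i,\zeta_i)$ for $i\in I$. By Lemma~\ref{lem-fixed} there are points $\alpha_0,\ldots,\alpha_\ell$ with
$$\alpha_0=\beta_0,\qquad\alpha_\ell=\beta_\ell,\qquad\alpha_i=\alpha_{i-1}^{h_i}\quad(i\in I),$$
where each $h_i\in X$, possibly the identity, fixes a point $\gamma_i$. As $S$ is robust and $k\ell\le c|S|$, we can successively choose words $v^1,\ldots,v^\ell\in S^k$, no two with a letter in common, such that $v^i$ joins $\alpha_{i-1}$ to $\gamma_i$. Applying $h_i$ shows that $v^i$ also joins $\alpha_i$ to $\gamma_i$. In the same way choose $w^1,\ldots,w^\ell\in S^k$, no two with a letter in common, such that $w^i$ joins $\alpha_i$ to $\beta_i$. The word $w^\ell$ joins a point to itself, so it also joins $\alpha_0$ to $\beta_0$.

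Because $Q$ is $(m-2)$-transitive, every injection $I\to S$ extends to a tuple in the $Q$-orbit of $\rho$. So we can define words $v^i,w^i\in S^k$ for $i\notin I$ such that, for each $j\le k$, the tuples $(v^i_j)_{i\le m}$ and $(w^i_j)_{i\le m}$ lie in this orbit. Let $\pi$ be the cycle on $I$ with $\pi(1)=\ell$ and $\pi(i)=i-1$ for $1<i\le\ell$, fixing the coordinates outside $I$. Then $\pi\in Q$, since $\ell$ is odd, and the tuples $(w^{\pi(i)}_j)_{i\le m}$ also lie in the orbit of $\rho$.

In coordinate $i$ we follow the word
$$(w^{\pi(i)})^*\;v^i\;(v^i)^*\;w^i.$$
For $i\notin I$ this word has the form $zz^*$, so it joins $\xi_i$ to itself. For $i\in I$ its four parts lead along
$$\beta_{i-1}\longrightarrow\alpha_{i-1}\longrightarrow\gamma_i\longrightarrow\alpha_i\longrightarrow\beta_i,$$
so it joins $\xi_i$ to $\zeta_i$. The claim follows from Lemma~\ref{lem-wreath}.

The $m$ coordinates are covered by $R$ sets of size $\ell$, so $\Omega(O)^R$ is full whenever $O$ has a robust palette. Choose a permutation $\theta$ of $\cR(X\wr Q)$ such that, for every $O$, at least one of $O$ and $\theta(O)$ has a robust palette. Then $\Omega(O)^R\,\Omega(\theta(O))^R$ is full for every $O$. It has length $8kR$, and each of its letters is the image of $O$ under a fixed permutation of $\cR(X\wr Q)$.
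\end{proof}

\section{Iterated wreath products}

\subsection{Proof of the theorem}
\begin{proof}[Proof of Theorem~\ref{th-main}]
Put $X_0=X$ and $X_i=X_{i-1}\wr Q_i$. These groups are primitive and not regular. They are all base-two, since the coordinates of a base of size two for $X_i$ give bases for $X_{i-1}$.

Choose $t$ as in Proposition~\ref{prop-start}, and let $r_0$ and $r_1$ be the constants of Proposition~\ref{prop-small} and (\ref{eq-hyp}). Let $n$ be the degree of $X$. Since $r=r(X)\ge\delta n^\delta$, there is $n_1\ge n_0(\delta)$, depending only on $\delta$, such that $n\ge n_1$ implies $r\ge\max(r_0,r_1)$, $\log n\le(\log r)^2$ and
\begin{equation}\label{eq-loss}
\Big(1+\frac1{4k}\Big)\prod_{i\ge0}\Phi\big(r^{-1.8^i/6}\big)^{-1}\le p_0.
\end{equation}
The last condition can be met because $\Phi(x)\ge1-2\sqrt x$. If $n<n_1$, then $\diam\Sigma(G)\le2n_1$ by Proposition~\ref{prop-saturated}. So assume that $n\ge n_1$.

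Let $j\le s$ be maximal such that $Q_i$ is small for $X_{i-1}$ whenever $1\le i\le j$. The group $X_0$ is $(t,1+\frac1{4k})$-mixing, and we apply Proposition~\ref{prop-small} to $Q_1,\ldots,Q_j$ in turn. A step with a top group of degree $m\ge2$ multiplies the logarithm of the degree by $m$, and it multiplies the logarithm of the number of regular orbitals by at least $0.9m$. Hence $r(X_i)\ge r^{1.8^i}$ for $i\le j$, and by (\ref{eq-loss}) the mixing parameter never exceeds $p_0$. Since $m\le(0.9m)^2$, the second condition in (\ref{eq-hyp}) is preserved as well. Thus $X_j$ satisfies (\ref{eq-hyp}).

If $j=s$, then $\diam\Sigma(G)\le k$. Otherwise $Q_{j+1}$ is large for $X_j$, and $X_{j+1}$ is $K$-saturated by Proposition~\ref{prop-large}. By Proposition~\ref{prop-saturated}(i), so is $G$. We may therefore take $C(\delta)=\max(2n_1,k,K)$.
\end{proof}

\subsection{Consequences and examples}
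In several families of primitive groups almost all pairs are known to be bases, and for these the bound is absolute.

\begin{cor}
There is an absolute constant $C$ such that $\diam\Sigma(G)\le C$ for every base-two group $G=X\wr Q_1\wr\cdots\wr Q_s$ with primitive $Q_i$, where $X$ is a primitive base-two group of one of the following kinds:
\begin{enumerate}
\item[(i)] a group of twisted wreath type whose top group is primitive;
\item[(ii)] a group of diagonal type whose top group is neither alternating nor symmetric in its natural action;
\item[(iii)] $A_a$ or $S_a$, with a point stabilizer that is primitive on $a$ points.
\end{enumerate}
\end{cor}

\begin{proof}
In each family the proportion of pairs which are bases tends to $1$ as $|X|\to\infty$, by \cite{F2}, \cite{F1} and \cite{CK} respectively. We bound the stabilizers using \cite{PS}.

In (i) the degree is $|T|^e$, with $T$ nonabelian simple, and $X_\alpha$ is primitive of degree $e$. Either $|X_\alpha|<4^e$, or $X_\alpha\ge A_e$ and $T\cong A_{e-1}$. In both cases $|X_\alpha|\le|T|^{e/2}$. In (ii) the degree is $|T|^{e-1}$ with $e\ge5$, and
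$$|X_\alpha|\le4^e|\mathrm{Aut}(T)|\le|T|^{0.34e+2}.$$
In (iii) we have $|X_\alpha|<4^a$ and $|X|\ge a!/2$. So all but finitely many of these groups are $\frac1{20}$-dense. Each of the remaining ones is $\delta$-dense for some $\delta>0$, and Theorem~\ref{th-main} applies.
\end{proof}

The twisted wreath counterexamples in \cite[Section~5]{RT} are towers over a group of kind (i). The next example shows that no bound $C(\delta)=2$ is possible, and that the theorem cannot be deduced from the diameters of the orbital graphs of $X$.

\begin{example}\label{ex-tetra}\normalfont
Let $q\ge11$ be prime, and let $H\cong A_4$ act on $V=\F_q^3$ by even sign changes and cyclic permutations of the coordinates. This action is irreducible, and the vectors with nontrivial stabilizer lie on seven lines. Hence $X=V\rtimes H$ is $\frac12$-dense. In $d$ steps along one regular orbital and its reverse we reach at most $(2d+1)^{12}$ points, so the diameters of these orbital graphs tend to infinity with $q$.

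Let $G=X\wr S_r$ with $r=r(X)$. We argue as in \cite[Proposition~2.6]{RT}. The nonzero subspaces $[V,h]$, for $h\in H$, are seven planes, and we choose $v\in V$ outside them. The points $0$ and $(v,0,\ldots,0)$ of $V^r$ are not adjacent. Suppose that $z$ is a common neighbor. Then both $(z_1,z_2,\ldots,z_r)$ and $(z_1-v,z_2,\ldots,z_r)$ contain exactly one vector from each regular orbit of $H$. So $z_1-v=z_1^h$ for some $h\in H$, contrary to the choice of $v$. Therefore
$$3\le\diam\Sigma(G)\le C(\tfrac12)$$
for every such $q$, and the same upper bound holds for every base-two tower over $X$ with primitive top groups.
\end{example}

\begin{remark}\normalfont
The proof of Theorem~\ref{th-main} uses the primitivity of the $Q_i$ only up to the first large one; the later ones may be arbitrary transitive groups. The bound also holds for every transitive base-two subgroup of $G$, since its Saxl graph contains $\Sigma(G)$. We have not treated base-two subgroups of towers which are not themselves base-two, nor families of initial groups that are not uniformly dense. Both would be needed for a bound valid for all primitive groups.
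\end{remark}

\end{document}
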